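\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\mathsf T}}
\allowdisplaybreaks

\begin{document}

\title[$A$-optimal designs and the Plotkin bound]
{$A$-optimal designs and the Plotkin bound\\ without the Hadamard conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sloane--Harwit bound for weighing designs with entries in $[0,1]$ has a classical extension to $N\ge n$ measurements of $n$ unknowns. Its attainment for general $n$ has rested on the Hadamard conjecture. We prove unconditionally that for $N>n$ the bound is attained whenever the necessary divisibility conditions hold, apart from at most finitely many pairs $(n,N)$, all with $N\le5n$. In particular, a $2$-$(2k,k,k-1)$ design exists for every large $k$. The same construction removes the Hadamard conjecture from Levenshtein's theorem of 1961. For even $d$, the largest binary code of length $\ell$ and minimum distance $d$ has exactly
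\[
2\left\lfloor \frac{d}{2d-\ell}\right\rfloor
\]
words whenever $d\le \ell\le 2d-6$, and for all but finitely many pairs with $d\le\ell\le2d-2$. In both problems, the boundary case left out is equivalent to the Hadamard conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An optimal design problem is solved once we have both a lower bound for the error and a design that attains it. For weighing designs with nonnegative entries, the lower bounds are well understood. This paper concerns the designs.

Suppose that $n\ge3$ unknowns are estimated from $N\ge n$ measurements in the model
\[
Y=A\theta+\varepsilon,\qquad \E(\varepsilon)=0,\qquad \Cov(\varepsilon)=\sigma^2I_N,
\]
where $A\in\R^{N\times n}$ has rank $n$. The least-squares estimator has total mean squared error $\sigma^2\tr((A\T A)^{-1})$, and a design minimizing this trace is called \emph{$A$-optimal}. For a spring balance or a spectrometer mask, the entries of $A$ lie in $[0,1]$. Under this constraint it is known \cite{JN83,Che87} that
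\begin{equation}\label{eq:bound}
\tr\bigl((A\T A)^{-1}\bigr)\ge
\begin{cases}
\dfrac{4n^3}{N(n+1)^2}, & n\text{ odd},\\[3mm]
\dfrac{4(n^2-2n+2)}{Nn}, & n\text{ even}.
\end{cases}
\end{equation}
For $N=n$ odd, this is the bound $\|A^{-1}\|_F\ge 2n/(n+1)$ in the $S$-matrix conjecture of Sloane and Harwit \cite{SH76}, whose proof in all dimensions was recently completed by Zhang \cite{Zha26}.

A \emph{$2$-$(n,k,\lambda)$ design} is a family of $k$-subsets of an $n$-set, called blocks, such that every pair of points lies in exactly $\lambda$ blocks. Blocks may be repeated. Equality holds in \eqref{eq:bound} exactly when the rows of $A$ are the incidence vectors of the blocks of such a design with $k=\lceil n/2\rceil$; see Proposition~\ref{prop:lower}. This forces
\begin{equation}\label{eq:admissible}
\begin{cases}
N=mn\ \text{ with }\ 4\mid m(n+1), & n\text{ odd},\\
N=m(n-1)\ \text{ with }\ 2\mid m, & n\text{ even},
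\end{cases}
\end{equation}
for some positive integer $m$. We call a pair $(n,N)$ satisfying \eqref{eq:admissible} \emph{admissible}, and we call $m$ its \emph{multiplicity}.

The admissible pairs of multiplicity one are those with $N=n\equiv3\pmod 4$. The extremal designs are then the $S$-matrices, and their existence for all such $n$ is the Hadamard conjecture. That conjecture would also supply extremal designs for every other admissible pair. Our main result constructs these designs unconditionally.

\begin{thm}\label{thm:main}
Let $(n,N)$ be admissible with multiplicity $m\ge2$. Then some $A\in\{0,1\}^{N\times n}$ attains equality in \eqref{eq:bound}, with at most finitely many exceptional pairs $(n,N)$. There is no exception with $m\ge6$.
\end{thm}

We deduce Theorem~\ref{thm:main} from a statement about sign matrices, that is, matrices with entries $\pm1$. A $v\times L$ sign matrix $X$ is a \emph{partial Hadamard matrix} if $XX\T=LI_v$. If $m$ of its columns equal the all-ones vector $\one$, then
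\begin{equation}\label{eq:count}
mv^2\le\|X\T\one\|_2^2=vL,
\end{equation}
so $mv\le L$. For $m\ge2$, this necessary condition is essentially sufficient.

\begin{thm}\label{thm:repeated}
There is an absolute constant $L_0$ with the following property. Let $v,m,L$ be positive integers with
\[
2\mid v,\qquad 4\mid L,\qquad m\ge2,\qquad mv\le L,
\]
and suppose that $m\ge6$ or $L\ge L_0$. Then there is a $v\times L$ partial Hadamard matrix $X$ having $m$ columns equal to $\one$. If $m$ is even, $X$ can be chosen so that some vector in $\{-1,1\}^L$ is orthogonal to all of its rows.
\end{thm}

The earlier work closest to these theorems comes from both design theory and coding theory.
\begin{itemize}
\item In 1960, Plotkin \cite{Plo60} bounded the size of a binary code whose minimum distance exceeds half its length. In 1961, Levenshtein \cite{Lev61} showed that the bound is attained provided that certain Hadamard matrices exist; see \cite[Ch.~2]{MS77}. His argument gives Theorem~\ref{thm:repeated} conditionally on the Hadamard conjecture.

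\item In 1973, Wilson \cite{Wil73} proved that for fixed $n$ and $k$ the divisibility conditions for a $2$-$(n,k,\lambda)$ design are sufficient when $\lambda$ is large. This gives Theorem~\ref{thm:main} when $m$ exceeds a threshold depending on $n$.

\item In 1976, Seberry \cite{Seb76} used orthogonal designs to construct Hadamard matrices in all orders divisible by a sufficiently high power of two, the power depending on the odd part of the order.

\item In 1983, Jacroux and Notz \cite{JN83} established optimality properties of block designs as spring balance designs. In 1987, Cheng \cite{Che87} treated the problem by the Kiefer--Wolfowitz equivalence theorem. The remaining even case of the $S$-matrix conjecture was proved for large $n$ by Frankel and Urschel \cite{FU25} and in full by Zhang \cite{Zha26}; see also Li \cite{Li26}.

\item In 2001, de Launey and Gordon \cite{dLG01a,dLG01b} asked how much survives without the Hadamard conjecture. They constructed codes and partial Hadamard matrices whose size is a constant fraction of the conjectured one.

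\item In 2026, Young \cite{You26} constructed partial Hadamard matrices with $L$ columns and $L-O(L^{3/4})$ rows for every multiple $L$ of four. In the same year the last open Hadamard orders below $2000$ were settled; see \cite{EKLO26}.
\end{itemize}
Approximate constructions do not by themselves give equality in \eqref{eq:bound}. That requires equality in \eqref{eq:count}, so not even one row may be lost.

By Theorem~\ref{thm:main}, the optimal value for $2n$ measurements is exactly $2n^2/(n+1)^2$ for every large odd $n$. This is the accuracy that two runs of an $S$-matrix would give. In the language of block designs, we obtain the following.

\begin{cor}\label{cor:bibd}
For all sufficiently large $k$, there exist a $2$-$(2k,k,k-1)$ design and a $2$-$(2k-1,k,k)$ design. For all sufficiently large $n$, the divisibility conditions for a $2$-$(n,\lceil n/2\rceil,\lambda)$ design are sufficient for every $\lambda$, except possibly when $n\equiv3\pmod4$ and $\lambda=(n+1)/4$.
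\end{cor}

Let $A_2(\ell,d)$ be the largest size of a binary code of length $\ell$ and minimum distance at least $d$. Theorem~\ref{thm:repeated} gives an unconditional form of Levenshtein's theorem.

\begin{cor}\label{cor:plotkin}
Let $d$ be even and $d\le\ell\le2d-2$. Then
\[
A_2(\ell,d)=2\left\lfloor\frac{d}{2d-\ell}\right\rfloor,
\]
with at most finitely many exceptional pairs $(\ell,d)$. There is no exception with $\ell\le2d-6$.
\end{cor}

Odd distances reduce to even ones through the identity $A_2(\ell,d)=A_2(\ell+1,d+1)$. At the next length, $\ell=2d-1$, the formula holds if and only if a Hadamard matrix of order $2d$ exists.

\vspace{0.1in}
\noindent\textbf{Sketch of the proof.}
Let $V$ be a square matrix with entries $0,\pm1$ and $VV\T=xI$. Each column of $V$ has exactly $x$ nonzero entries, so it selects exactly $x$ orthogonal rows with a common constant column. The point is that the order of $V$ is free. We may take it to be a small odd number times a power of two while $x$ is arbitrary. We then fill the zeros of $V$ with a complementary weighing matrix, using $2\times2$ or $4\times4$ blocks. The resulting sign matrices have their rows in pairs, and the filling affects the Gram matrix only on the differences of paired rows. Thus the tight condition \eqref{eq:count}, which concerns the sums, is met exactly. What is missing on the differences is supplied by an ordinary partial Hadamard matrix with a constant fraction of rows to spare, and here an approximate construction is enough.

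\vspace{0.1in}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:lower} recalls why \eqref{eq:bound} holds and identifies its equality case. Section~\ref{sec:od} constructs complementary weighing matrices with a prescribed weight and a nearby order. Section~\ref{sec:repeated} proves Theorem~\ref{thm:repeated}. Section~\ref{sec:final} derives Theorem~\ref{thm:main} and the two corollaries.

\section{The lower bound and its equality case}\label{sec:lower}

Write $J$ for an all-ones matrix. The following proposition is known \cite{JN83,Che87}. We include a short proof, modeled on \cite[Sec.~2]{Zha26}.

\begin{prop}\label{prop:lower}
Let $n\ge3$ and $k=\lceil n/2\rceil$, and let $A\in[0,1]^{N\times n}$ have rank $n$. Then \eqref{eq:bound} holds, with equality if and only if the rows of $A$ are the incidence vectors of the blocks of a $2$-$(n,k,\lambda)$ design. In that case $(n,N)$ is admissible.
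\end{prop}

\begin{proof}
Put
\[
\tau=\frac{n-k}{k(n-1)},\qquad Q=I_n-\frac{1-\tau}{n}J,\qquad G=A\T A.
\]
Thus $\tau=1/(n+1)$ for odd $n$ and $\tau=1/(n-1)$ for even $n$. The matrix $Q$ has eigenvalue $\tau$ on $\one$ and eigenvalue $1$ on $\one^\perp$. Hence $x\mapsto\|Qx\|_2^2$ is strictly convex, and its maximum over $[0,1]^n$ is attained only at vertices. At a vertex with $j$ ones its value is
\[
\varphi(j)=j-\frac{1-\tau^2}{n}j^2 .
\]
This parabola peaks at $\frac n2+\frac1{2(n+2)}$ for odd $n$ and at $\frac n2+\frac1{2(n-2)}$ for even $n$. In both cases $k$ is the unique nearest integer. By the Cauchy--Schwarz inequality for $G^{-1/2}$ and $G^{1/2}Q$,
\begin{equation}\label{eq:cs}
(\tr Q)^2\le\tr(G^{-1})\,\|AQ\|_F^2\le\tr(G^{-1})\,N\varphi(k).
\end{equation}
For odd $n$ we have $\tr Q=n^2/(n+1)$ and $\varphi(k)=n/4$. For even $n$,
\[
\tr Q=\frac{n^2-2n+2}{n-1},\qquad \varphi(k)=\frac{n(n^2-2n+2)}{4(n-1)^2}.
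\]
Substituting these values gives \eqref{eq:bound}.

Equality holds throughout \eqref{eq:cs} if and only if every row of $A$ is a $0$--$1$ vector with $k$ ones and $G$ is a multiple of $Q^{-1}$. The off-diagonal entries of $G$ are then equal, so the rows form a design. Conversely, in a design with $N$ blocks each point lies in $r$ blocks, where
\[
r=\frac{Nk}{n},\qquad \lambda=\frac{Nk(k-1)}{n(n-1)}.
\]
Then $G$ has eigenvalue $rk$ on $\one$ and $r-\lambda=\tau rk$ on $\one^\perp$, so it is a multiple of $Q^{-1}$.

For odd $n$ we have $\lambda=N(n+1)/(4n)$ and $r=2\lambda$. For even $n$ we have $r=N/2$ and $\lambda=N(n-2)/(4(n-1))$. In each case, $r$ and $\lambda$ are integers if and only if \eqref{eq:admissible} holds.
\end{proof}

\section{Orthogonal designs with a prescribed weight}\label{sec:od}

For a positive multiple $L$ of four, let $R(L)$ be the largest number of rows in a partial Hadamard matrix with $L$ columns. We call $L$ a \emph{Hadamard order} if $R(L)=L$. Twice a Hadamard order is again a Hadamard order. We use three existence results from the literature.

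\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} Every positive multiple of four up to $2000$ is a Hadamard order \cite{EKLO26}. The last twelve cases are due to Alp\"oge, Voinov and Reynolds-Haertle.
\item\label{H2} If $j\ge2$ and $k$ is a positive integer with $k^2\le2^j$, then $2^jk$ is a Hadamard order. This is a weak form of Seberry's theorem \cite{Seb76}.
\item\label{H3} There is an absolute constant $C$ such that $R(L)\ge L-CL^{3/4}$ for every positive multiple $L$ of four \cite[Theorem~1]{You26}.
\end{enumerate}
The result \ref{H3} is needed only for $m\le5$.

\begin{defin}
A \emph{full orthogonal design} of order $h$ and type $(a_1,\dots,a_r)$ consists of matrices $V_1,\dots,V_r\in\{0,\pm1\}^{h\times h}$ such that exactly one of them is nonzero in each position and
\[
V_iV_i\T=a_iI_h,\qquad V_iV_j\T+V_jV_i\T=0\quad(i\ne j).
\]
We allow $a_i=0$. We say that $x$ is a \emph{weight of order $h$} if there is a full orthogonal design of order $h$ and type $(x,h-x)$.
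\end{defin}

Several members of a full orthogonal design can be \emph{merged} by replacing them with their sum, which adds the corresponding numbers $a_i$. Also, $x$ is a weight of order $h$ if and only if $h-x$ is. The goal of this section is the following statement.

\begin{prop}\label{prop:weights}
Every integer $x\ge250$ is a weight of some even order $h\le5x/4$. Every integer $x\ge640$ is a weight of some even order $h\le6x/5$.
\end{prop}

The next two lemmas use standard constructions from \cite{GS79}. We give the details because the precise types matter.

\begin{lem}\label{lem:doubling}
Suppose that there is a full orthogonal design of order $h$ and type $(a_1,\dots,a_r)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is one of order $2h$ and type $(a_1,a_1,2a_2,\dots,2a_r)$.
\item If all $c_i\in\{0,1,2\}$, then $\sum_ic_ia_i$ is a weight of order $2h$.
\item If all $c_i\in\{0,1,2,4\}$, or all $c_i\in\{0,2,3,4\}$, then $\sum_ic_ia_i$ is a weight of order $4h$.
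\end{enumerate}
\end{lem}

\begin{proof}
Let
\begin{equation}\label{eq:K}
K=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The matrix $M$ is skew-symmetric, while $K$ and $MK$ are symmetric. Therefore
\[
V_1\otimes I_2,\quad V_1\otimes M,\quad V_2\otimes K,\quad\dots,\quad V_r\otimes K
\]
form the design in (i).

For (ii), merge the members with $c_i=1$ into a first member, which is the zero matrix if there are none. Apply (i). Then merge one of the two resulting copies with the members having $c_i=2$, and merge everything else.

For (iii), merge the members with odd $c_i$ into a first member and apply (i). Then use (ii) with coefficient $c_i/2$ on the doubled members. On the two copies of the first member, use the coefficients $(1,0)$ in the first case and $(1,2)$ in the second.
\end{proof}

We start the doubling from five small designs.

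\begin{lem}\label{lem:base}
Let $t\in\{1,3,5,7,9\}$ and $q=2t-1$. There is a full orthogonal design of order $4t$ and type $(1,1,q,q)$.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_4$ be the circulant sign matrices of order $t$ with the following first rows.
{\footnotesize
\[
\begin{array}{c|cccc}
t&C_1&C_2&C_3&C_4\\ \hline
1&\texttt{+}&\texttt{+}&\texttt{+}&\texttt{+}\\
3&\texttt{++-}&\texttt{++-}&\texttt{++-}&\texttt{+++}\\
5&\texttt{+++-{}-}&\texttt{++-+-}&\texttt{-++++}&\texttt{-++++}\\
7&\texttt{+++-+-{}-}&\texttt{+++-+-{}-}&\texttt{+++-+-{}-}&\texttt{-++++++}\\
9&\texttt{++-++-{}-+-}&\texttt{++++-+-{}-{}-}&\texttt{-{}-+++-+++}&\texttt{-+-++++++}
\end{array}
\]}%
Their periodic autocorrelations at the shifts $1,\dots,(t-1)/2$ are as follows.
{\footnotesize
\[
\begin{array}{c|cccc}
t&C_1&C_2&C_3&C_4\\ \hline
3&(-1)&(-1)&(-1)&(3)\\
5&(1,-3)&(-3,1)&(1,1)&(1,1)\\
7&(-1,-1,-1)&(-1,-1,-1)&(-1,-1,-1)&(3,3,3)\\
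9&(-3,-3,5,-3)&(1,1,-3,-3)&(1,-3,-3,5)&(1,5,1,1)
\end{array}
\]}%
Each line sums to zero, so $\sum_iC_iC_i\T=4tI_t$. Moreover, $C_1-I_t$ and $C_2-I_t$ are skew-symmetric. Set
\[
Z_1=\frac{C_1+C_2}{2}-I_t,\quad Z_2=\frac{C_1-C_2}{2},\quad Z_3=\frac{C_3+C_4}{2},\quad Z_4=\frac{C_3-C_4}{2}.
\]
Then $Z_1$ and $Z_2$ are skew-symmetric and $\sum_iZ_iZ_i\T=qI_t$. The supports of $I_t,Z_1,Z_2$ partition the positions, as do those of $Z_3,Z_4$. For real variables $x_1,\dots,x_4$, the circulants
\begin{align*}
D_1&=x_1I_t+x_3Z_1+x_4Z_2, & D_3&=x_3Z_3+x_4Z_4,\\
D_2&=x_2I_t+x_4Z_1-x_3Z_2, & D_4&=x_4Z_3-x_3Z_4
\end{align*}
therefore have all entries in $\{\pm x_1,\dots,\pm x_4\}$ and satisfy
\[
\sum_iD_iD_i\T=cI_t,\qquad c=x_1^2+x_2^2+qx_3^2+qx_4^2 .
\]
Let $\Pi$ be the back-diagonal permutation matrix. The Goethals--Seidel array \cite{GS70}
\[
D=\begin{pmatrix}
D_1&D_2\Pi&D_3\Pi&D_4\Pi\\
-D_2\Pi&D_1&D_4\T\Pi&-D_3\T\Pi\\
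-D_3\Pi&-D_4\T\Pi&D_1&D_2\T\Pi\\
-D_4\Pi&D_3\T\Pi&-D_2\T\Pi&D_1
\end{pmatrix}
\]
satisfies $DD\T=cI_{4t}$. The coefficient matrices of $x_1,\dots,x_4$ in $D$ form the required design.
\end{proof}

After a few doublings, these designs yield every odd weight. Put
\[
\mathcal O=\{2^jt:\ t\in\{1,3,5,7\},\ j\ge5\},\qquad
\mathcal O'=\mathcal O\cup\{2^j\cdot9:\ j\ge6\}.
\]

\begin{lem}\label{lem:odd-weights}
If $h\in\mathcal O'$, every odd integer in $[0,h]$ is a weight of order $h$. If $h\in\mathcal O$, so is every integer in $[0,h/14]$.
\end{lem}

\begin{proof}
Let $t$ and $q$ be as in Lemma~\ref{lem:base}. Repeated use of Lemma~\ref{lem:doubling}(i) gives the type $(1,1,2,\dots,2^j,2^jq,2^jq)$ in order $h=2^j\cdot4t$. By merging, every integer from $0$ to $2^{j+1}=h/(2t)$ is a weight of order $h$. This proves the second assertion.

If all odd weights occur in an even order $h$, then they all occur in order $2h$. Indeed, those below $h$ occur by Lemma~\ref{lem:doubling}(ii), and the others are their complements. It therefore suffices to treat the orders $32t$ for $t\le7$ and the order $576$.

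\smallskip
\textbf{Step 1: order $32t$.}
In order $8t$ we have the types
\begin{equation}\label{eq:level1}
(1,1,2,2q,2q)\qquad\text{and}\qquad(q,q,2q,2,2).
\end{equation}
Applied to the first type, Lemma~\ref{lem:doubling}(iii) shows that $y+qz$ is a weight of order $32t$, where
\[
y=c_1+c_2+2c_3,\qquad z=2(c_4+c_5).
\]
Consider the pairs $(y,z)\in[0,16]^2$ with $y$ odd and $z$ even. Coefficients in $\{0,1,2,4\}$ give all such pairs with $y\ne15$ and $z\ne14$. Coefficients in $\{0,2,3,4\}$ give all those with $y\ne1$ and $z\ne2$. The second type in \eqref{eq:level1} exchanges the roles of $y$ and $z$. Hence $y+qz$ is a weight of order $32t$ for all integers $y,z\in[0,16]$ of opposite parity, except possibly for
\[
(y,z)=(14,1),\quad(15,2),\quad(2,15),\quad(1,14).
\]

Since $q\le17$ and $32t=16+16q$, every odd integer in $[0,32t]$ has the form $y+qz$ with $y,z\in[0,16]$ of opposite parity. Only $14+q$, $15+2q$ and their complements remain. If $t\le7$, then $q\le13$, and these are covered by
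\[
14+q=(14-q)+2q,\qquad 15+2q=(15-q)+3q.
\]

\smallskip
\textbf{Step 2: order $576$.}
Now $q=17$. By Step~1 and Lemma~\ref{lem:doubling}(ii), every odd positive integer below $288$ is a weight of order $576$, except possibly $31$, $49$, $239$ and $257$. From \eqref{eq:level1}, merging and Lemma~\ref{lem:doubling}(i) give the types of order $144$ listed below. Lemma~\ref{lem:doubling}(iii) then supplies the four missing weights:
\[
\begin{array}{l|l}
\text{type of order }144&\text{weight of order }576\\ \hline
(1,1,2,4,68,68)&31=3\cdot1+4\cdot1+4\cdot2+4\cdot4\\
(17,17,34,68,4,4)&49=1\cdot17+4\cdot4+4\cdot4\\
(19,19,34,68,4)&239=1\cdot19+2\cdot34+2\cdot68+4\cdot4\\
(35,35,2,4,68)&257=3\cdot35+4\cdot4+2\cdot68
\end{array}
\]
The odd weights above $288$ follow by taking complements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
From $128$ on, the elements of $\mathcal O$ are $128,160,192,224$ times powers of two, so consecutive elements have ratio at most $5/4$. From $320$ on, the elements of $\mathcal O'$ are $320,384,448,512,576$ times powers of two, so consecutive elements have ratio at most $6/5$.

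Let $(\eta,y_0)$ be either $(1/4,125)$ or $(1/5,320)$, and let $x\ge2y_0$. Write $x=2^ay$ with $y$ odd. If $y\ge y_0$, there is an $h'\in\mathcal O'$ with $y\le h'\le(1+\eta)y$. By Lemma~\ref{lem:odd-weights}, $y$ is a weight of order $h'$. By Lemma~\ref{lem:doubling}(ii), $x$ is then a weight of order $2^ah'$.

If $y<y_0$, then $a\ge2$ and $4y<2000$. By \ref{H1}, $x$ is a Hadamard order. A Hadamard matrix together with the zero matrix shows that $x$ is a weight of order $x$.
\end{proof}

\section{Partial Hadamard matrices with repeated columns}\label{sec:repeated}

In this section we prove Theorem~\ref{thm:repeated} by placing several sign matrices side by side. Let
\[
e=(1,1)\T,\qquad f=(1,-1)\T,
\]
so that $e\T f=0$ and $ee\T+ff\T=2I_2$.

\begin{defin}
A sign matrix $X$ with $2u$ rows has \emph{profile} $(\alpha,\beta)$ if
\[
XX\T=I_u\otimes(\alpha\,ee\T+\beta\,ff\T).
\]
\end{defin}

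Such a matrix has $\alpha+\beta$ columns, and it is a partial Hadamard matrix exactly when $\alpha=\beta$. Profiles add when matrices are placed side by side. If $P$ is a $u\times s$ partial Hadamard matrix, then
\begin{equation}\label{eq:append}
P\otimes e\ \text{ has profile }(s,0),\qquad P\otimes f\ \text{ has profile }(0,s).
\end{equation}
The device of appending such columns to correct a Gram matrix is taken from \cite{You26}.

\subsection{The two building blocks}

The first block carries two all-ones columns. It uses the substitution of $ee\T$ and $ff\T$ into complementary matrices, as in \cite{Miy91}. Its rows are selected by a column, as in the classical passage from a symmetric design to a derived design.

\begin{lem}\label{lem:two}
Let $x$ be a weight of order $h$, and let $1\le u\le h$. There is a sign matrix with $2u$ rows and profile
\[
\bigl(2x,\ 2(h-x)\bigr).
\]
If $u\le x$, it can be chosen so that two of its columns equal $\one$ and some sign vector is orthogonal to all of its rows.
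\end{lem}

\begin{proof}
Let $V,U$ be a full orthogonal design of type $(x,h-x)$. Since $V$ is square, $V\T V=xI_h$, so its first column has exactly $x$ nonzero entries. Permute and negate the rows of $V$ and $U$ simultaneously so that this column begins with $x$ ones. Let $V_0$ and $U_0$ consist of the first $u$ rows of $V$ and $U$, and set
\[
X=V_0\otimes ee\T+U_0\otimes ff\T .
\]
This is a sign matrix because the supports of $V_0$ and $U_0$ are complementary. Since $e\T f=0$,
\[
XX\T=V_0V_0\T\otimes2ee\T+U_0U_0\T\otimes2ff\T
=I_u\otimes\bigl(2x\,ee\T+2(h-x)ff\T\bigr).
\]

Suppose that $u\le x$. The first column of $V_0$ is then $\one$, so the first two columns of $X$ equal $\one$. If $h>x$, let $y$ and $z$ be the last rows of $V$ and $U$. They are orthogonal to the rows of $V_0$ and $U_0$, respectively. Hence the sign vector $y\otimes e\T+z\otimes f\T$ is orthogonal to the rows of $X$. If $h=x$, then $U=0$, and $\one\T\otimes f\T$ has the same property.
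\end{proof}

For odd $m$ we also need a block with a single all-ones column. This is where the relation $VU\T+UV\T=0$ is used.

\begin{lem}\label{lem:one}
Let $w$ be a weight of order $h$, and let $1\le u\le2w$. There is a sign matrix with $2u$ rows and profile
\[
\bigl(2w,\ 2w+4(h-w)\bigr),
\]
one of whose columns equals $\one$.
\end{lem}

\begin{proof}
Normalize a design $V,U$ of type $(w,h-w)$ as in the preceding proof, and let $V_0$ and $U_0$ consist of the first $w$ rows. With $K$ as in \eqref{eq:K}, define the symmetric $4\times4$ sign matrices
\[
\Gamma=J-2I_4,\qquad \Delta=K\otimes ff\T .
\]
All rows and columns of $\Delta$ sum to zero. Therefore
\[
\Gamma^2=4I_4,\qquad \Delta^2=I_2\otimes4ff\T,\qquad \Gamma\Delta=\Delta\Gamma=-2\Delta .
\]
The sign matrix $X=V_0\otimes\Gamma+U_0\otimes\Delta$ thus satisfies
\begin{align*}
XX\T&=wI_w\otimes\Gamma^2+(h-w)I_w\otimes\Delta^2-2\bigl(V_0U_0\T+U_0V_0\T\bigr)\otimes\Delta\\
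&=I_{2w}\otimes\bigl(4wI_2+4(h-w)ff\T\bigr).
\end{align*}
Since $2I_2=ee\T+ff\T$, this is the stated profile.

The first four columns of $X$ form the matrix $\one\otimes\Gamma$, which contributes $J\otimes4I_4$ to $XX\T$. Replace them by $\one\otimes(K\otimes K)$. The contribution to $XX\T$ is unchanged, and the first column is now $\one$. Finally, keep only the first $2u$ rows.
\end{proof}

\subsection{A bound for \texorpdfstring{$R(L)$}{R(L)} valid for every \texorpdfstring{$L$}{L}}

To exclude all exceptions when $m\ge6$, we need a substitute for \ref{H3} with no unspecified constant. We first bound the gaps between Hadamard orders.

\begin{lem}\label{lem:gap}
Let $y\ge64$, and let $y+\delta$ be the least Hadamard order that is at least $y$. Then
\[
\delta<\max\{4,\ y/250\}\qquad\text{and}\qquad\delta<4y^{2/3}.
\]
\end{lem}

\begin{proof}
If $y\le2000$, then $\delta<4$ by \ref{H1}. Otherwise $1000\cdot2^j<y\le2000\cdot2^j$ for some $j\ge1$. All positive multiples of $4\cdot2^j$ up to $2000\cdot2^j$ are Hadamard orders, so $\delta<4\cdot2^j<y/250$.

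For the second bound, let $j$ be the least integer with $2^j\ge(2y)^{2/3}$. Then $j\ge2$ and $2^j<4y^{2/3}\le y$. The integer $k=\lceil y/2^j\rceil$ is at most $2y/2^j$, so $k^2\le2^j$. By \ref{H2}, $2^jk$ is a Hadamard order, and hence $\delta<2^j$.
\end{proof}

\begin{lem}\label{lem:quarter}
For every positive multiple $L$ of four, $R(L)\ge L/4$.
\end{lem}

\begin{proof}
Define
\[
\rho_0=\frac27,\qquad \rho_i=(1-\epsilon_i)\rho_{i-1},\qquad
\epsilon_i=\min\left\{\frac1{250},\ \frac{2^{-i/3}}{3}\right\}\quad(i\ge1).
\]
Splitting the sum after $i=18$ gives
\[
\sum_{i\ge1}\epsilon_i\le\frac{18}{250}+\frac{2^{-6}}{3(2^{1/3}-1)}<\frac18 .
\]
Hence $\rho_i\ge\frac27\cdot\frac78=\frac14$ for all $i$. We prove by induction on $i$ that $R(L)\ge\rho_iL$ whenever $4\mid L$ and $0<L\le2000\cdot2^i$. The case $i=0$ follows from \ref{H1}.

Let $i\ge1$. We may assume that $L>1000\cdot2^i$. Since $L/7>128$, there is an $h\in\mathcal O$ with $L/7\le h\le5L/28$. Then
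\[
y=\frac L2-2h
\]
is an even integer with $L/7\le y\le L/4$. Take $\delta$ from Lemma~\ref{lem:gap}. It is even, and it satisfies $\delta<L/500$ and $\delta<4(L/4)^{2/3}$. Consequently,
\begin{equation}\label{eq:loss}
\frac{2\delta}{L}\le\min\left\{\frac1{250},\ \frac{10}{3}L^{-1/3}\right\}\le\epsilon_i .
\end{equation}
Put
\[
s_0=y+\delta,\qquad s_1=\frac L2-\delta,\qquad u=\min\{h,\ s_0,\ R(s_1)\}.
\]
Here $s_0$ is a Hadamard order, and $s_1=L-2h-s_0$ is a positive multiple of four.

Since $\delta/2\le h/14$, Lemma~\ref{lem:odd-weights} shows that $h-\delta/2$ is a weight of order $h$. Lemma~\ref{lem:two} gives a sign matrix with $2u$ rows and profile $(2h-\delta,\delta)$. By \eqref{eq:append}, we may append matrices of profiles $(s_0,0)$ and $(0,s_1)$. The total profile is $(L/2,L/2)$, so $R(L)\ge2u$.

Both $h$ and $s_0$ are at least $L/7\ge\rho_{i-1}s_1$. Also $R(s_1)\ge\rho_{i-1}s_1$ by induction. With \eqref{eq:loss}, this yields
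\[
R(L)\ge2\rho_{i-1}s_1=\rho_{i-1}\Bigl(1-\frac{2\delta}{L}\Bigr)L\ge\rho_iL .
\qedhere
\]
\end{proof}

\subsection{Assembling the blocks}

We now have all the ingredients. The first two steps below amount to Levenshtein's construction. The last two replace his Hadamard matrices by the blocks above.

\begin{proof}[Proof of Theorem~\ref{thm:repeated}]
Let $u=\lfloor L/(2m)\rfloor$. Since $v$ is even and $mv\le L$, we have $v\le2u$. Rows may be deleted, so it suffices to treat $v=2u$.

\smallskip
\textbf{Step 1: splitting $L$.}
Write $L/2=mu+b$ with $0\le b<m$, and put
\[
j=\lfloor m/2\rfloor,\qquad
w=\begin{cases}0,&m\text{ even},\\ \lceil u/2\rceil,&m\text{ odd}.\end{cases}
\]
As $L/2$ is even, $b$ is even when $m$ is even, and $b\equiv u\pmod2$ when $m$ is odd. In both cases $L/4=w+ju+\lfloor b/2\rfloor$, where $\lfloor b/2\rfloor\le j$. Hence
\begin{equation}\label{eq:split}
\frac L4=w+x_1+\dots+x_j,\qquad x_i\in\{u,u+1\}.
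\end{equation}

\smallskip
\textbf{Step 2: the case $u\le498$.}
By \ref{H1}, there is a Hadamard matrix of order $4x_i$ whose first column is $\one$. Its second column has $2x_i\ge2u$ entries equal to $1$. Keep $2u$ of the corresponding rows. If $m$ is odd, also keep $2u$ rows of a Hadamard matrix of order $4w$ whose first column is $\one$. By \eqref{eq:split}, these matrices side by side form a $2u\times L$ partial Hadamard matrix with $m$ all-ones columns. If $m$ is even, one discarded row from each Hadamard matrix gives the additional sign vector.

\smallskip
\textbf{Step 3: the construction for $u\ge499$.}
If $m\ge6$, set $\eta=1/4$. If $m\le5$, set $\eta=1/5$ and take $L_0$ so large that $u\ge1280$. By Proposition~\ref{prop:weights}, each $x_i$ is a weight of an even order $h_i\le(1+\eta)x_i$. If $m$ is odd, then $w$ is likewise a weight of an order $h_0\le(1+\eta)w$. If $m$ is even, put $h_0=0$.

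Take the matrix with $2u$ rows from Lemma~\ref{lem:two} for each pair $(x_i,h_i)$. If $m$ is odd, also take the matrix from Lemma~\ref{lem:one} for $(w,h_0)$. Placed side by side, they form a sign matrix with $m$ all-ones columns. By \eqref{eq:split}, its profile is
\begin{equation}\label{eq:deficit}
\Bigl(\frac L2,\ \frac L2-s\Bigr),\qquad
s=\sum_{i=1}^j(4x_i-2h_i)-4(h_0-w).
\end{equation}
The integer $s$ is divisible by four, and
\begin{equation}\label{eq:slack}
s\ge2(1-\eta)ju-4\eta w .
\end{equation}

Let $u'=u$ if $m$ is odd and $u'=u+1$ if $m$ is even. Suppose that $s>0$ and $R(s)\ge u'$. Let $P$ consist of the first $u$ rows of a $u'\times s$ partial Hadamard matrix. By \eqref{eq:append} and \eqref{eq:deficit}, appending $P\otimes f$ gives the profile $(L/2,L/2)$. This is the required matrix. If $m$ is even, concatenate the $j$ sign vectors from Lemma~\ref{lem:two} with the unused row of the $u'\times s$ matrix. The result is orthogonal to every row.

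\smallskip
\textbf{Step 4: verifying $s>0$ and $R(s)\ge u'$.}
Suppose that $m\ge6$, so that $j\ge3$ and $\eta=1/4$. For even $m$, \eqref{eq:slack} gives $s\ge9u/2\ge4(u+1)$. For odd $m$, it gives
\[
s\ge\frac{9u}{2}-\frac{u+1}{2}=4u-\frac12,
\]
and so $s\ge4u$. In both cases $R(s)\ge s/4\ge u'$ by Lemma~\ref{lem:quarter}.

Suppose instead that $2\le m\le5$, so that $j\ge1$ and $\eta=1/5$. Then
\[
s\ge\frac{8u}{5}-\frac{2(u+1)}{5}=\frac{6u-2}{5}.
\]
Since $u\ge\lfloor L_0/10\rfloor$, we may choose the absolute constant $L_0$ so large that \ref{H3} gives $R(s)\ge9s/10\ge u+1$. This completes the proof.
\end{proof}

\section{The optimal designs and codes}\label{sec:final}

It remains to translate Theorem~\ref{thm:repeated}. The designs come from the case of equality in \eqref{eq:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v=n+1$ if $n$ is odd and $v=n$ if $n$ is even. Put $L=mv$. By \eqref{eq:admissible}, we have $4\mid L$ and $L-m=N$. Only finitely many admissible pairs have both $m\le5$ and $L<L_0$. For every other pair, let $X$ be the matrix from Theorem~\ref{thm:repeated}.

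Order the columns so that $X=(J\ \ B)$, where $J$ has $m$ columns and $B$ has size $v\times N$. Equality holds in \eqref{eq:count}, so every column of $B$ sums to zero. Negating columns of $B$ preserves this property and does not change $XX\T$.

Suppose that $n$ is odd. Negate columns of $B$ so that the last row of $X$ consists of ones. By orthogonality, any two of the other $n$ rows are both equal to $-1$ in exactly $L/4$ columns, all of which belong to $B$. Each column of $B$ has $(n+1)/2$ entries $-1$, all in the first $n$ rows. The positions of these entries are therefore the blocks of a $2$-$(n,(n+1)/2,L/4)$ design with $N$ blocks.

Suppose that $n$ is even. Then $m$ is even, so $Xy=0$ for some $y\in\{-1,1\}^L$. Since $\one\T B=0$, the equation $\one\T Xy=0$ shows that the first $m$ entries of $y$ sum to zero. Negate columns of $B$, together with the corresponding entries of $y$, so that the last $N$ entries of $y$ equal $1$. Then $Xy=0$ reads $B\one=0$. The $0$--$1$ matrix $A=(J-B\T)/2$ has $n/2$ ones in each row, and
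\[
A\T A=\frac14\bigl(NJ+BB\T\bigr)=\frac L4I_n+\frac{N-m}{4}J .
\]
Its rows thus form a $2$-$(n,n/2,(N-m)/4)$ design.

In both cases the incidence matrix has rank $n$, and Proposition~\ref{prop:lower} gives equality in \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bibd}]
By the proof of Proposition~\ref{prop:lower}, the divisibility conditions say that the number $N$ of blocks is an integer satisfying \eqref{eq:admissible}. The multiplicity is one only when $n\equiv3\pmod4$ and $\lambda=(n+1)/4$. For large $n$, all other cases are covered by Theorem~\ref{thm:main}. The first assertion is the case $m=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plotkin}]
Put
\[
L=2d,\qquad m=2d-\ell,\qquad v=2\lfloor d/m\rfloor .
\]
Plotkin's bound \cite{Plo60} states that $A_2(\ell,d)\le v$. We have $4\mid L$, $m\ge2$, $v\ge2$ and $mv\le L$. Unless $m\le5$ and $2d<L_0$, Theorem~\ref{thm:repeated} gives a $v\times2d$ partial Hadamard matrix with $m$ constant columns. Any two of its rows differ in exactly $d$ positions. Deleting these $m$ columns leaves $v$ words of length $\ell$ at mutual distance $d$.
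\end{proof}

\begin{rem}
We have not computed $L_0$, which depends on the constant in \ref{H3}. The Hadamard conjecture implies that there are no exceptions at all. Our method does not reach $m=1$, which is that conjecture itself. In that case $j=0$ in \eqref{eq:deficit}, so $s\ge0$ forces $h_0=w$, and a Hadamard matrix would be needed as input.
\end{rem}

\end{document}
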